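\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ea}{\mathbb E_{\rm aux}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\Argmin}{Argmin}

\title{Oracle Selection of Multiple Regularization Parameters\\ under Non-Gaussian Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parameters of a regularized inverse problem are often selected by minimizing Stein's unbiased risk estimate, which requires Gaussian noise. We show that they can be selected almost as well as by an oracle under a general known noise distribution, without any exact Stein identity. Suppose that the $P$ noise entries are i.i.d., with a positive density and tail hazard rates bounded away from zero. We construct a criterion that estimates the prediction risk, up to a term common to all estimators, with relative error $\eps$ and an additive error polylogarithmic in $P$. It applies to every forward operator, every convex penalty and every smooth strongly convex separable data fidelity. Minimizing it over $M$ candidates yields an oracle inequality with leading constant $1+\eps$ and remainder of order $\log^6P\,\log M$. For $K$ continuous parameters and polynomially bounded signals, the remainder is of order $K\log^7P$. For every noise with an exponential moment, including uniform and discrete noise, the same results hold with an additional term $\eps P$. Two lower bounds delimit these results. The polylogarithmic remainder can fail for noise with bounded support. For some noise distributions, consistent selection is impossible among estimators with Lipschitz constant slightly above one.
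\end{abstract}

\section{Introduction}

Let $x_0\in\RR^N$ be an unknown signal, observed once through a linear operator $\Phi:\RR^N\to\RR^P$ as
\begin{equation}\label{eq:model}
Y=\mu_0+W,\qquad \mu_0=\Phi x_0 .
\end{equation}
Nothing is assumed on $\Phi$ or $x_0$. The entries of $W$ are independent with a common known distribution $G$, which need not be Gaussian.

An estimator of $\mu_0$ is a map $f:\RR^P\to\RR^P$. We consider those for which $f(y)$ is the solution $u$ of
\begin{equation}\label{eq:fix}
u=F\big(u+\rho'(y-u)\big).
\end{equation}
Here $F$ is nonexpansive (1-Lipschitz for the Euclidean norm), and $\rho$ is a smooth strongly convex scalar loss whose derivative acts entrywise. Two families of examples motivate this form.
\begin{itemize}[leftmargin=*]
\item Let $J$ be a proper convex penalty, and suppose that for each $y$ there is a minimizer
\begin{equation}\label{eq:var}
x(y)\in\Argmin_{x\in\RR^N}\ \sum_{i=1}^P\rho\big(y_i-(\Phi x)_i\big)+J(x).
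\end{equation}
Put $J_\Phi(u)=\inf\{J(x):\Phi x=u\}$. Then $u=\Phi x(y)$ satisfies $\rho'(y-u)\in\partial J_\Phi(u)$. This implies \eqref{eq:fix}, with $F$ the proximal operator of the closure of $J_\Phi$. The Lasso, total variation, analysis sparsity, the nuclear norm and their weighted sums are all covered.
\item If $\rho(a)=a^2/2$, then $f=F$. Every nonexpansive map is therefore covered, for instance a composition of proximal operators or a nonexpansive learned denoiser.
\end{itemize}

The penalty usually depends on a vector $\theta$ of parameters, which one would like to choose so as to minimize the prediction risk
\[
R(f)=\EE\norm{f(Y)-\mu_0}^2 .
\]
Under Gaussian noise, one minimizes instead Stein's unbiased risk estimate (SURE) \cite{Stein}. Deledalle, Vaiter, Fadili and Peyr\'e \cite{SUGAR} developed this approach for multiple parameters and non-smooth penalties, and listed non-Gaussian noise among the questions left open. Sensors do produce such noise, through outliers, quantization, or speckle after a logarithmic transform. The question is whether a rule based on $Y$ alone can then compete with the best parameter.

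\subsection*{Contributions}

We answer this question for all estimators of the form \eqref{eq:fix}. Our main result (Theorem~\ref{thm:main}) is a risk estimator $\widehat R$ with a relative error guarantee. For a large class of positive noise densities, its minimizer $\hat\jmath$ among $M$ candidates satisfies
\begin{equation}\label{eq:intro}
\norm{f_{\hat\jmath}(Y)-\mu_0}^2\le(1+\eps)\min_{j\le M}R(f_j)+C\log^6P\,(t+\log M)
\end{equation}
with probability at least $1-P^{-10}-e^{-t}$. The constant $C$ does not depend on $\mu_0$, $\Phi$ or the penalties. The benchmark is the risk of the original estimators on the original data. Since the remainder is polylogarithmic, the bound is informative in sparse problems, where this risk is far below $P$. For an arbitrary noise with an exponential moment, \eqref{eq:intro} holds with an additional term $\eps P$.

In Section~\ref{sec:min} we deduce an oracle inequality over a continuum of $K$ parameters. We also prove that neither the positivity of the density nor the restriction on the estimators can simply be dropped. All proofs are deferred to the appendices.

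\section{Overview on Risk Estimation beyond Gaussian Noise}\label{sec:overview}

\subsection{Unbiased Estimators}

Risk estimation starts from the identity
\[
\norm{Y-f(Y)}^2+2\langle W,f(Y)-\mu_0\rangle=\norm W^2+\norm{f(Y)-\mu_0}^2 .
\]
The inner product is not observed, and its mean is $\sigma^2$ times the degrees of freedom of $f$ \cite{Efron}. Stein's lemma estimates it by a divergence. Related identities exist for exponential families \cite{Hudson,Eldar} and infinitely divisible laws \cite{AH}. For additive noise with characteristic function $\varphi$, they involve the Fourier multiplier $\varphi'/\varphi$ \cite{RS}. This multiplier is singular when $\varphi$ vanishes, as it does for Gaussian noise plus a uniform quantization error. Fathi, Goldstein, Reinert and Saumard \cite{FGRS} keep the Gaussian formula and bound its bias, by means of Stein kernels and zero-bias distributions. Their bounds depend on how far the noise is from being Gaussian.

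\subsection{Randomized Estimators}

Monte-Carlo SURE \cite{RBU}, the coupled bootstrap \cite{OLT} and data fission \cite{LDWR} perturb the data with synthetic noise. The coupled bootstrap is unbiased for the risk at an inflated noise level, which can be very different from $R(f)$. For example, $f(y)=(1-\sigma\sqrt P/\norm y)_+\,y$ has bounded risk at $\mu_0=0$, but its risk is of order $P$ once the noise variance is inflated by a fixed factor.

Other methods hide some coordinates and predict them from the rest \cite{BR,CC}. In particular, Chaudhuri and Chatterjee \cite{CC} obtain convergence rates for several cross-validated denoisers under sub-Gaussian noise. For discrete channels, one can estimate the loss coordinate by coordinate \cite{DUDE}, and randomize the denoisers to stabilize this estimate \cite{Ord}.

We borrow the hold-out and the coordinatewise correction from these works. The exchangeability of the noise with added copies of itself comes from Noisier2Noise \cite{MSZC}, and the kernel $\tau$ below is a multiple of the zero-bias density of \cite{GR}.

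\subsection{Oracle Inequalities}

For linear smoothers, unbiased risk minimization is known to compete with the oracle \cite{Li,Kneip}. Gaussianity is not essential there, since the degrees of freedom are a trace. For nonlinear estimators, the closest result is due to Bellec and Zhang \cite{BZ}. It concerns selection by SURE among finitely many Lipschitz maps under Gaussian noise, and its remainder in squared error is of order $\sqrt P$ in the worst case. Barnhard \cite{Barn} treats SURE over compact parameter sets. We know of no earlier inequality such as \eqref{eq:intro} for general convex penalties under non-Gaussian noise.

\section{Risk Estimation by Imputed Hold-Out}\label{sec:est}

We hold out a small random set of coordinates and replace each of them by a pilot estimate plus \emph{fresh noise of law $G$}. The noise distribution is then unchanged, and the mean moves by much less than $\sqrt{R(f)}$ plus the remainder. On the held-out coordinates, the problem splits into conditionally independent scalar problems. The difficulty is that the pilot must be accurate on these coordinates while revealing little about their noise.

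\subsection{Assumptions}

Throughout, $\xi,\xi'$ are independent variables of law $G$, and $G$ also denotes the distribution function. We write $\clip_H(x)=\max(-H,\min(x,H))$.
\begin{enumerate}[label=\textbf{(A.\arabic*)},ref=(A.\arabic*)]
\item\label{A1} $\EE\xi=0$, $\EE\xi^2=\sigma^2>0$, and $\EE e^{a|\xi|}<\infty$ for some $a>0$.
\item\label{A2} $G$ has a density $g$ and, for some $c>0$, $g(x)\ge c\min\{G(x),1-G(x)\}>0$ for all $x\in\RR$.
\item\label{A3} $f$ is given by \eqref{eq:fix}, where $F$ is nonexpansive, $\rho(0)=\rho'(0)=0$, and the difference quotients of $\rho'$ lie in $[1/\kappa,1]$.
\end{enumerate}
Assumption~\ref{A1} is always in force, while \ref{A2} is optional. To treat both cases together, we set
\[
\beta=1/P\ \text{ if \ref{A2} holds},\qquad \beta=1\ \text{ otherwise}.
\]

\begin{rem}[Scope of the assumptions]
Every positive log-concave density satisfies \ref{A2}, because its hazard rates are monotone. Examples are the Gaussian, Laplace, logistic and log-Gamma laws. The condition is preserved by finite mixtures and by the addition of a bounded independent noise. It requires neither symmetry nor smoothness, and it allows $\varphi$ to vanish. In \ref{A3}, the upper bound $1$ is a normalization of \eqref{eq:var}. Different candidates may use different losses $\rho$.
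\end{rem}

\begin{lem}[Regularity of the estimators]\label{lem:reg}
Under \ref{A3}, $f$ is well defined and $\kappa$-Lipschitz, and $f_i(y)$ is a $1$-Lipschitz function of $y_i$. Moreover, for all $\mu_0,w\in\RR^P$,
\begin{equation}\label{eq:Ff}
\norm{F(\mu_0+\rho'(w))-\mu_0}\le2\norm{f(\mu_0+w)-\mu_0}.
\end{equation}
\end{lem}

We fix $B=B_0\log P$, where $B_0$ depends only on $G$ and is large enough that $\PP(|\xi|>B)\le P^{-40}$ and that Lemma~\ref{lem:conc} in Appendix~\ref{app:conc} holds. Let $G_B$ be the law of $\xi$ given $|\xi|\le B$. The letter $C$ denotes constants depending only on $G$, $\kappa$ and the accuracy $\eps$, and $P$ is larger than such a constant.

\subsection{Scalar Degrees of Freedom}

Let $\psi:\RR\to\RR$ be 1-Lipschitz. Its risk, its minimal risk and its negative bias are
\[
r(m)=\EE(\psi(m+\xi)-m)^2,\qquad r_*=\inf_m r(m),\qquad b(m)=m-\EE\psi(m+\xi).
\]
Given $y=m+w$ and two synthetic noise values $v,v'$, we estimate $(w-v)(\psi(y)-m)$ by a statistic $D_\psi(y,v,v')$. It depends on constants $\eta,H>0$ and on a kernel $k\in L^2(\RR)$.

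\paragraph{First case: $r_*+\beta\ge\eta^2$.} The function $q(y)=\clip_H(y-\psi(y))$ is nondecreasing. We set
\begin{equation}\label{eq:D1}
D_\psi(y,v,v')=\sigma^2-\int k(u)\,q'(y+u)\,du .
\end{equation}
The kernel is chosen so that $k*G$ is close in $L^2$ to $\tau(u)=\EE[\xi\one_{\xi>u}]$. For Gaussian noise $\tau=\sigma^2g$, and Stein's formula corresponds to $k$ being $\sigma^2$ times a Dirac mass. In general an $L^2$ approximation suffices, even when $\varphi$ has zeros, because $q$ is monotone and bounded.

\paragraph{Second case: $r_*+\beta<\eta^2$.} Now $\psi$ is almost constant over the bulk of the noise. Nearly all coordinates may be of this kind, so a small absolute error is not good enough. Let $m_*$ be the smallest zero of $b$, whose existence is proved along with Lemma~\ref{lem:scalar}. Put
\[
\chi(x)=\psi(m_*+x)-m_*,\qquad \chi_0=\sign(\chi)\,\big(1-\big||\chi|-1\big|\big)_+,\qquad \chi_1=\chi-\chi_0 .
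\]
Thus $|\chi_0|\le\min(1,|\chi|)$ and $\chi_0=0$ where $|\chi|\ge2$. Also, $\chi_1$ is 2-Lipschitz, $|\chi_1|\le|\chi|$, and $\chi_1=0$ where $|\chi|\le1$. We set
\begin{equation}\label{eq:D2}
D_\psi(y,v,v')=(y-m_*-v)\,\chi_0(y-m_*)+(v'-v)\,\chi_1(v').
\end{equation}

\begin{defn}[Admissible law]
A law $Q$ on $[-B,B]^3$ is \emph{$\alpha$-admissible} if it is exchangeable and its density $\varrho$ with respect to $G^{\otimes3}$ satisfies $1/2\le\varrho\le2$ on $[-B,B]^3$ and $\norm{\varrho-1}_{L^2(G^{\otimes3})}\le\alpha$.
\end{defn}

\begin{lem}[Relative accuracy of the scalar estimator]\label{lem:scalar}
Let $\eps\in(0,1)$. There are $\eta,H,k$, $\alpha\in(0,1/4]$ and $\lambda_0>0$, depending only on $G$ and $\eps$, with the following property. For every $1$-Lipschitz $\psi$ and every $m\in\RR$, put
\[
\ell=(\psi(m+w)-m)^2,\qquad e=D_\psi(m+w,v,v')-(w-v)(\psi(m+w)-m).
\]
Then $|e|\le CB(\sqrt\ell+B)$ on $[-B,B]^3$. If $(w,v,v')$ has an $\alpha$-admissible law $Q$, then for both signs
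\begin{equation}\label{eq:mgf}
\EE_Q\exp\big\{\lambda\big(\pm e-\eps(\ell+\beta)\big)\big\}\le1,\qquad \lambda=\lambda_0/B^2 .
\end{equation}
\end{lem}

\subsection{A Pilot Computed from Coarse Data}

Let $V,V'$ have i.i.d.\ entries of law $G_B$, and let $Z$ have i.i.d.\ entries of density $e^{-|z|}/2$. All auxiliary variables are independent of each other and of $W$. We write $\Ea$ for the expectation over them, at fixed $Y$. The \emph{coarse observation} is
\[
\tilde Y=Y+V+V'+hZ,\qquad h=24B/\alpha,
\]
and we put $\tilde W=\tilde Y-\mu_0$.

The pilot $\nu$ depends on the data only through $\tilde Y$. If \ref{A2} fails, we take $\nu=\tilde Y$. Under \ref{A2} we need an estimator that is almost as good as $f$, although it sees much stronger noise. Put
\[
\gamma=\frac1{2h\log P},\qquad p=2\inf_{[-2\kappa,2\kappa]}g\in(0,1/2],\qquad n=\Big\lceil\frac{2\log P}{p\gamma}\Big\rceil ,
\]
where $\gamma$ is defined in the same way when \ref{A2} fails. By \ref{A3}, the law of $\rho'(\xi)$ dominates $p/2$ times Lebesgue measure on $[-2,2]$. If $U$ is uniform on $[-1,1]$, then $\clip_1(\gamma\tilde W_1)+U$ has a density at most $1/2$, supported in $[-2,2]$. Hence there is a known probability law $G_1$ such that
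\begin{equation}\label{eq:mix}
\operatorname{Law}(\rho'(\xi))=p\operatorname{Law}\big(\clip_1(\gamma\tilde W_1)+U\big)+(1-p)\,G_1 .
\end{equation}
Starting from $\nu^0=\tilde Y$, we iterate
\begin{equation}\label{eq:pilot}
\nu^{l+1}=F(\nu^l+\zeta^l),\qquad
\zeta_i^l=\begin{cases}\gamma(\tilde Y_i-\nu_i^l)+U_i^l&\text{with probability }p,\\ \text{a draw from }G_1&\text{otherwise,}\end{cases}
\end{equation}
with fresh independent draws for each $(i,l)$, and we set $\nu=\nu^n$. By \eqref{eq:mix}, the map $F$ always sees nearly the noise for which \eqref{eq:Ff} controls its error.

\begin{lem}[Accuracy of the pilot]\label{lem:pilot}
The function $\Pi(W)=(\Ea\norm{\nu-\mu_0}^2)^{1/2}$ is $(C\log P)$-Lipschitz, and $\EE\,\Pi(W)^2\le C\gamma^{-2}(R(f)+\beta P)$.
\end{lem}

\subsection{The Risk Estimator}

Let $S$ contain each index independently with probability $\delta=\eps_1\gamma^2$, where $\eps_1$ is a small constant. Let $W'$ be an independent copy of $W$. Define the imputed data by
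\[
Y^S_i=\nu_i+W_i'\quad(i\in S),\qquad Y_i^S=Y_i\quad(i\notin S).
\]
For $i\in S$, let $\psi_i(u)$ be the $i$-th entry of $f$ evaluated at $Y^S$ with its $i$-th entry replaced by $u$. By Lemma~\ref{lem:reg}, $\psi_i$ is 1-Lipschitz. Our risk estimator is
\begin{equation}\label{eq:Rhat}
\widehat R(f)=\Ea\Big[\frac1\delta\sum_{i\in S}\Big\{\big(Y_i-V_i-\psi_i(Y_i)\big)^2+2D_{\psi_i}(Y_i,V_i,V_i')\Big\}\Big]-2P\sigma^2 .
\end{equation}
It is a function of $Y$, $G$, $F$ and $\rho$ only. The expectation is finite for every $Y$, by the bound on $e$ in Lemma~\ref{lem:scalar} with $m=Y_i$ and $w=0$.

\begin{thm}[Uniform relative accuracy]\label{thm:main}
Assume \ref{A1}, and let $\kappa\ge1$ and $\eps\in(0,1)$. Use the constants given by Lemma~\ref{lem:scalar} at accuracy $\eps/10$. There are $\eps_1$, $C$ and $P_0$, depending only on $(G,\kappa,\eps)$, such that the following holds for all $P\ge P_0$, all $\mu_0\in\RR^P$, all $f_1,\dots,f_M$ satisfying \ref{A3} and all $t\ge1$. With probability at least $1-P^{-10}-e^{-t}$, for every $j\le M$,
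\begin{multline*}
\Big|\widehat R(f_j)-\big(\norm W^2-P\sigma^2\big)-R(f_j)\Big|+\Big|\norm{f_j(Y)-\mu_0}^2-R(f_j)\Big|\\
\le\eps\big(R(f_j)+\beta P\big)+C\log^6P\,(t+\log M).
\end{multline*}
In particular, under \ref{A2} the term $\eps\beta P$ is at most $1$.
\end{thm}

The centered term $\norm W^2-P\sigma^2$ is also present in SURE. It is the same for all candidates and has no effect on the selection.

\section{Risk Estimate Minimization}\label{sec:min}

\subsection{Oracle Inequalities}

\begin{cor}[Finite families]\label{cor:finite}
In the setting of Theorem~\ref{thm:main}, let $\hat\jmath$ minimize $\widehat R(f_j)$, computed at accuracy $\eps/20$. With probability at least $1-P^{-10}-e^{-t}$, both $R(f_{\hat\jmath})$ and $\norm{f_{\hat\jmath}(Y)-\mu_0}^2$ are at most
\[
(1+\eps)\min_{j\le M}\ \min\big\{R(f_j),\norm{f_j(Y)-\mu_0}^2\big\}+\eps\beta P+C\log^6P\,(t+\log M).
\]
\end{cor}

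Under \ref{A2}, let $\eps$ tend to zero so slowly that $P\ge P_0$ and $C\le\log P$. The ratio of the selected loss to the smallest loss then tends to one in probability whenever $\min_jR(f_j)/(\log^7P\log M)\to\infty$. This is a nonlinear counterpart of Li's asymptotic optimality \cite{Li}.

We now take $J=\sum_{k=1}^K\theta_kJ_k$ in \eqref{eq:var}, where the $J_k$ are convex, nonnegative and zero at the origin, and $\rho$ is as in \ref{A3}. We assume that minimizers $x(y,\theta)$ exist, and write $f_\theta(y)=\Phi x(y,\theta)$.

\begin{cor}[Multiple continuous parameters]\label{cor:multi}
Let $\Gamma\ge\max(P,\norm{\mu_0})$ be known, and let $\Theta=[e^{-\Gamma},e^\Gamma]^K$. Let $\hat\theta$ minimize $\widehat R(f_\theta)$, computed at accuracy $\eps/60$, over a grid of $\Theta$ with step $\Gamma^{-2}$ in each $\log\theta_k$. With probability at least $1-P^{-10}-e^{-t}$,
\[
\norm{\Phi x(Y,\hat\theta)-\Phi x_0}^2\le(1+\eps)\inf_{\theta\in\Theta}R(f_\theta)+\eps\beta P+C\log^6P\,(t+K\log\Gamma).
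\]
The constant $C$ does not depend on $N$, $\Phi$, $K$, $\Gamma$ or the penalties.
\end{cor}

\subsection{Role of the Assumptions}

The following lower bounds apply to every rule $\hat\jmath$ that selects one of two given estimators from $Y$, possibly at random. The first shows that nonexpansive maps cannot be replaced by $\Lambda$-Lipschitz maps for any $\Lambda>1$.

\begin{prop}[Lipschitz constant one is critical]\label{prop:lip}
Assume \ref{A1}, and suppose that $\varphi(\omega)=0\ne\varphi'(\omega)$ for some $\omega>0$. For every $\Lambda>1$ there is $c>0$ such that, for large $P$, there are $\Lambda$-Lipschitz estimators $f_1,f_2$, with risks at most $P/c$, having the following property. For every rule $\hat\jmath$ there is $\mu_0$ such that
\[
\PP\Big(R(f_{\hat\jmath})\ge\min_jR(f_j)+cP\Big)\ge1/3 .
\]
\end{prop}

The sum of a Gaussian and an independent uniform variable satisfies both this hypothesis and \ref{A2}. The second bound shows that without \ref{A2} the remainder cannot be polylogarithmic, even if $G$ has a density.

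\begin{prop}[Bounded noise]\label{prop:bounded}
There are a compactly supported density $g$ with mean zero and a constant $c>0$ such that, for large $P$, there are proximal operators $f_1,f_2$ having the following property. For every rule $\hat\jmath$ there is $\mu_0$ such that
\[
\PP\Big(R(f_{\hat\jmath})\ge(1+c)\min_jR(f_j)+c\sqrt P\Big)\ge1/3 .
\]
\end{prop}

\section{Conclusion}

Convex regularization can be tuned to the oracle under a general known additive noise. The argument replaces Stein's identity by three tools. Imputation with fresh noise preserves the noise law. Nonexpansiveness yields an accurate pilot from coarse data. Monotonicity of the residual makes an approximate scalar deconvolution sufficient.

The result is statistical rather than computational. We analyzed the exact expectation \eqref{eq:Rhat} and a grid search, and we did not study their numerical approximation. The constants are not explicit, and the exponent $6$ has not been optimized. It would be useful to find a smooth version of \eqref{eq:Rhat} suited to the gradient methods of \cite{SUGAR}. Signal-dependent noise, such as Poisson noise, is not covered.

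\appendix

\section{Proofs of Section~\ref{sec:est}}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
The map $u\mapsto u+\rho'(y-u)$ is a $(1-1/\kappa)$-contraction, so \eqref{eq:fix} has a unique solution. Consider two data vectors with difference $\Delta y$, and let $\Delta u$ be the difference of the solutions. There is a diagonal matrix $A$ with entries in $[1/\kappa,1]$ such that
\[
\norm{\Delta u}\le\norm{(I-A)\Delta u+A\Delta y}.
\]
Hence $\norm{\Delta u}\le\kappa\norm{\Delta y}$. If $\Delta y$ is supported on $\{i\}$, we square the inequality and cancel the other coordinates. This gives $|\Delta u_i|\le(1-A_{ii})|\Delta u_i|+A_{ii}|\Delta y_i|$, that is, $|\Delta u_i|\le|\Delta y_i|$.

Finally, let $u=f(\mu_0+w)$. For another such matrix $A$,
\[
u+\rho'(\mu_0+w-u)=\mu_0+\rho'(w)+(I-A)(u-\mu_0).
\]
So $\norm{u-F(\mu_0+\rho'(w))}\le\norm{u-\mu_0}$, which implies \eqref{eq:Ff}.
\end{proof}

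\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
Write $r=r(m)$ and $\bar r=r+\beta$. Since $\psi$ is 1-Lipschitz,
\begin{equation}\label{eq:lr}
|\sqrt\ell-\sqrt r|\le|w|+\sigma\qquad\text{for all }w\in\RR .
\end{equation}
In Steps 1--3 we choose the constants so that, in both cases,
\begin{equation}\label{eq:three}
|\EE_Qe|\le\eps\bar r/8,\qquad \EE_Qe^2\le CB^2\bar r,\qquad |e|\le CB(\sqrt\ell+B)\ \text{ on }[-B,B]^3 .
\end{equation}
If \ref{A2} fails, we take $\eta=1$. The second case is then void, and Steps 1 and 2 are skipped.

\medskip\noindent\emph{Step 1: almost constant functions.}
Assume \ref{A2} and put $\alpha_1=\eps/2560$. Fix $L\ge2$ such that $\sqrt{2z}+2+8\sigma^2\le\eps z/8$ for all $z\ge L^2/4$. We claim that there is $\eta\le1/5$ with the following property. If $\chi$ is any 1-Lipschitz function with $\norm{\chi(\xi)}_{L^2}\le s\le5\eta$, and if $|d|\le L$, then
\begin{align}
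|\EE\chi(d+\xi)-\EE\chi(\xi)|&\le\alpha_1(s+|d|),\label{eq:f1}\\
\EE|\chi_1(d+\xi)|&\le\alpha_1(s+|d|),\label{eq:f2}\\
\EE\big[(|\xi|+|\xi'|)\,|\chi_1(d+\xi)-\chi_1(\xi)|\big]&\le\alpha_1|d|(s+|d|).\label{eq:f3}
\end{align}
By continuity of translations in $L^2$, choose $d_0\in(0,1]$ such that $\norm{\sqrt{g(\cdot-d)}-\sqrt g}_{L^2}\le\alpha_1/2$ for $|d|\le d_0$. Put $\iota=\alpha_1d_0/4$, and choose $T$ such that
\[
\EE(|\xi|-T)_+\le\iota,\qquad \norm{(1+|\xi|+|\xi'|)\one_{|\xi|>T}}_{L^2}\le\alpha_1/4 .
\]
If $|\chi(x)|>\iota$ at some point, then $|\chi|\ge\iota/2$ on the interval of length $\iota$ centered there. Since $g$ is bounded below on compact sets, taking $\eta$ small forces $|\chi|\le\iota$ on $[-T-L,T+L]$. Consequently, for $|d|\le L$,
\[
|\chi(d+\xi)|\le\iota+(|\xi|-T)_+,\qquad \norm{\chi(d+\xi)}_{L^2}\le s+|d| .
\]

For $|d|\ge d_0$, the first bound gives \eqref{eq:f1}. For $|d|\le d_0$, factor $g(\cdot-d)-g$ as a difference of squares. By Cauchy--Schwarz, the left side of \eqref{eq:f1} is then at most $(\alpha_1/2)(2s+|d|)$.

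The event $A=\{|\chi(\xi)|>1\}\cup\{|\chi(d+\xi)|>1\}$ is contained in $\{|\xi|>T\}$, and $\PP(A)\le2(s+|d|)^2$. We have
\[
|\chi_1(d+\xi)|\le|\chi(d+\xi)|\one_A,\qquad |\chi_1(d+\xi)-\chi_1(\xi)|\le2|d|\one_A .
\]
Cauchy--Schwarz now gives \eqref{eq:f2} and \eqref{eq:f3}.

\medskip\noindent\emph{Step 2: the second case.}
Let $\alpha\le\alpha_1$. Put $s_0=\sqrt{r_*+\beta}<\eta$ and take $m_1$ with $r(m_1)\le s_0^2$. Apply \eqref{eq:f1} to $x\mapsto\psi(m_1+x)-m_1$. It gives $b(m_1-2s_0)<0<b(m_1+2s_0)$. As $b$ is continuous and nondecreasing, $m_*$ exists and $|m_*-m_1|\le2s_0$. The function $\sqrt{r(\cdot)}$ is 2-Lipschitz, so $\chi$, now centered at $m_*$, satisfies
\[
\EE\chi(\xi)=0,\qquad \norm{\chi(\xi)}_{L^2}\le s:=5s_0\le\min(5\eta,5\sqrt{\bar r}).
\]
Let $d=m-m_*$. We have $\sqrt r\ge|b(m)|=|d-\EE\chi(d+\xi)|$. Hence \eqref{eq:f1} and the monotonicity of $b$ give
\begin{equation}\label{eq:dich}
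s+|d|\le8\sqrt{\bar r}\quad\text{if }|d|\le L,\qquad\qquad \sqrt r\ge L/2\quad\text{if }|d|\ge L .
\end{equation}

Substituting \eqref{eq:D2} into the definition of $e$,
\[
e=d\chi_0(d+w)+(v'-v)\chi_1(v')-(w-v)\chi_1(d+w)+(w-v)d .
\]
By exchangeability, $\EE_Q(w-v)=0$ and $\EE_Q[(v'-v)\chi_1(v')]=\EE_Q[(w-v)\chi_1(w)]$. Therefore
\begin{equation}\label{eq:bias2}
\EE_Qe=d\,\EE_Q\chi_0(d+w)-\EE_Q\big[(w-v)\big(\chi_1(d+w)-\chi_1(w)\big)\big].
\end{equation}

Suppose first that $|d|\le L$. By \eqref{eq:f1}, \eqref{eq:f2} and $\norm{\varrho-1}_{L^2}\le\alpha_1$, we have $|\EE_Q\chi_0(d+w)|\le3\alpha_1(s+|d|)$. By \eqref{eq:f3} and $\varrho\le2$, the last term of \eqref{eq:bias2} is at most $2\alpha_1|d|(s+|d|)$ in absolute value. Thus $|\EE_Qe|\le5\alpha_1\cdot64\,\bar r=\eps\bar r/8$.

Suppose next that $|d|\ge L$. Since $\sqrt\ell=|\chi(d+w)-d|$ and $\chi_0$ vanishes where $|\chi|\ge2$,
\begin{equation}\label{eq:dchi}
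|d\chi_0(d+w)|\le\sqrt\ell+2|\chi_0(d+w)|\le\sqrt\ell+2 .
\end{equation}
For every real $z$, exchangeability gives
\[
\big|\EE_Q[(w-v)\chi_1(z+w)]\big|=\tfrac12\big|\EE_Q[(w-v)(\chi_1(z+w)-\chi_1(z+v))]\big|\le\EE_Q(w-v)^2\le4\sigma^2 .
\]
Thus $|\EE_Qe|\le\sqrt{2r}+2+8\sigma^2\le\eps r/8$, by \eqref{eq:dich} and the choice of $L$.

Inequality \eqref{eq:dchi} holds for all $d$. With \eqref{eq:D2}, it shows that on the cube
\[
|e|\le CB\big(\sqrt\ell+|\chi_0(d+w)|+|\chi(v')|\big).
\]
Here $|\chi_0|\le1$ and $|\chi(v')|\le s+B+\sigma$, which gives the third bound in \eqref{eq:three}. Moreover, $\EE_Q\ell\le2r$ and $\EE_Q\chi(v')^2\le2s^2\le50\bar r$. By \eqref{eq:dich}, $\EE_Q\chi_0(d+w)^2\le\min\{1,2(s+|d|)^2\}\le128\bar r$. This gives the second bound.

\medskip\noindent\emph{Step 3: the first case.}
Now $\bar r\ge\eta^2$, so $1+r\le2\bar r/\eta^2$. Let $q_0(y)=y-\psi(y)$ and $q=\clip_H(q_0)$. Then $0\le q'\le2$ and $\int q'\le2H$, so $\norm{q'}_{L^2}\le2\sqrt H$. The function $\tau$ is nonnegative and bounded, with integral $\sigma^2$, so it lies in $L^2$. By Fubini's theorem,
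\[
\EE[\xi q(m+\xi)]=\int\tau(u)\,q'(m+u)\,du .
\]
Since $\psi(m+\xi)-m=\xi-q_0(m+\xi)$, the mean of $e$ under the product law is
\[
\EE_{G^{\otimes3}}e=\int(\tau-k*G)(u)\,q'(m+u)\,du+\EE\big[\xi\,(q_0-q)(m+\xi)\big].
\]
We have $|q_0-q|\le q_0^2/H$, and $|q_0(m+\xi)|\le2|\xi|+\sigma+\sqrt r$ by \eqref{eq:lr}. Also $|D_\psi|\le\sigma^2+2\sqrt H\norm k_{L^2}$, so $\norm e_{L^2(G^{\otimes3})}\le C_{H,k}\sqrt{1+r}$. Altogether, with $C_G$ depending only on $G$,
\[
|\EE_Qe|\le\frac{C_G(1+r)}H+2\sqrt H\,\norm{\tau-k*G}_{L^2}+\alpha\,C_{H,k}\sqrt{1+r}.
\]
By \ref{A1}, $\varphi$ is real analytic, hence nonzero almost everywhere. Plancherel's theorem then shows that $\{k*G:k\in L^2\}$ is dense in $L^2$. We choose $H$, then $k$, then $\alpha\le\eps/2560$, so that each of the three terms is at most $\eps\eta^2(1+r)/48$. This proves the first bound in \eqref{eq:three}. The other two follow from the bounds on $\norm e_{L^2}$ and $|D_\psi|$.

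\medskip\noindent\emph{Step 4: the exponential moment.}
By \eqref{eq:lr} and the choice of $B$, the region $|w|>B$ contributes at most $\bar r/4$ to $r$. As $\varrho\ge1/2$ on the cube, for large $P$,
\[
\EE_Q(\ell+\beta)\ge\tfrac13(r-\bar r/4)+\beta\ge\bar r/4 .
\]
Thus $X=\pm e-\eps(\ell+\beta)$ satisfies $\EE_QX\le-\eps\bar r/8$.

If $r\ge C_1B^2$ with $C_1$ large enough, then \eqref{eq:lr} and \eqref{eq:three} give $X\le0$ on the cube, and \eqref{eq:mgf} is immediate. Otherwise $\ell\le CB^2$ and $|X|\le CB^2$ on the cube, and $\EE_QX^2\le CB^2\bar r$. We use $e^z\le1+z+z^2$ for $|z|\le1$. For $\lambda_0$ small enough,
\[
\EE_Qe^{\lambda X}\le1-\lambda\eps\bar r/8+C\lambda^2B^2\bar r\le1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pilot}]
For large $P$ we have $\EE e^{|\tilde W_1|/(2h)}\le C$. Hence
\[
\EE\norm{\tilde W}^2\le Ch^2P,\qquad \EE\norm{\gamma\tilde W-\clip_1(\gamma\tilde W)}^2\le CP\gamma^2h^2e^{-1/(2h\gamma)}\le C .
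\]
The first bound settles the case $\nu=\tilde Y$, $\beta=1$.

Assume \ref{A2}. Let $A^l$ be the diagonal $0$--$1$ matrix marking the coordinates for which the first line of \eqref{eq:pilot} is used. Let $\bar\zeta^l$ equal $\clip_1(\gamma\tilde W_i)+U_i^l$ on these coordinates and $\zeta_i^l$ on the others. Then
\[
\nu^l+\zeta^l=\mu_0+\bar\zeta^l+(I-\gamma A^l)(\nu^l-\mu_0)+A^l\big(\gamma\tilde W-\clip_1(\gamma\tilde W)\big).
\]
By \eqref{eq:mix}, $\bar\zeta^l$ has the law of $\rho'(W)$. So \eqref{eq:Ff} gives $\EE\norm{F(\mu_0+\bar\zeta^l)-\mu_0}^2\le4R(f)$. Since $A^l$ is independent of $\nu^l$,
\[
\EE\norm{(I-\gamma A^l)(\nu^l-\mu_0)}^2\le(1-p\gamma)\,\EE\norm{\nu^l-\mu_0}^2 .
\]
Put $a_l=(\EE\norm{\nu^l-\mu_0}^2)^{1/2}$. Nonexpansiveness of $F$ and Minkowski's inequality give
\[
a_{l+1}\le2\sqrt{R(f)}+(1-p\gamma/2)\,a_l+C .
\]
No independence between $\bar\zeta^l$ and $\nu^l$ is needed here. By the choice of $n$,
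\[
a_n\le\frac2{p\gamma}\big(2\sqrt{R(f)}+C\big)+\frac{Ch\sqrt P}P\le C\gamma^{-1}\sqrt{R(f)+1}.
\]
Finally, fix the auxiliary variables. The map $W\mapsto\nu^0$ is 1-Lipschitz, and each iteration increases the Lipschitz constant by at most $\gamma$. So $\nu$, and therefore $\Pi$, is Lipschitz with constant $1+n\gamma\le C\log P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eps_0=\eps/10$, fix one estimator $f$, and write $R=R(f)$. Let $\Omega\subset\{\norm W_\infty\le B\}$ be the event of Lemma~\ref{lem:conc}, which does not depend on $f$. For $i\in S$, let $\ell_i,e_i$ be the quantities of Lemma~\ref{lem:scalar} for $\psi=\psi_i$, $m=\mu_{0,i}$ and $(w,v,v')=(W_i,V_i,V_i')$. The summand in \eqref{eq:Rhat} equals $(W_i-V_i)^2+\ell_i+2e_i$. Define
\[
\cL=\frac1\delta\Ea\sum_{i\in S}\ell_i,\qquad \cE=\frac1\delta\Ea\sum_{i\in S}e_i .
\]
The first two moments of $G_B$ differ from those of $G$ by $O(P^{-20})$. So, on $\Omega$,
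\begin{equation}\label{eq:dec}
\big|\widehat R(f)-(\norm W^2-P\sigma^2)-\cL-2\cE\big|\le1 .
\end{equation}

\medskip\noindent\emph{Step 1: the validation error $\cE$.}
Work under the probability $\PP_B$ obtained by conditioning on $\norm W_\infty\le B$, so that $W,V,V'$ all have i.i.d.\ entries of law $G_B$. Condition further on $S$, $\tilde Y$, $(W_i)_{i\notin S}$, $W'$ and the draws used in \eqref{eq:pilot}. This fixes the functions $\psi_i$. The triples $(W_i,V_i,V_i')$, $i\in S$, remain independent. The $i$-th triple has a density with respect to $G_B^{\otimes3}$ proportional to
\[
\exp\big(-|\tilde Y_i-\mu_{0,i}-w-v-v'|/h\big).
\]
This density is symmetric in $(w,v,v')$, and after normalization it lies in $[e^{-6B/h},e^{6B/h}]=[e^{-\alpha/4},e^{\alpha/4}]$. For large $P$ the conditional law is therefore $\alpha$-admissible, whatever the value of $\tilde Y_i$. Multiplying the bounds \eqref{eq:mgf} and removing the further conditioning,
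\[
\EE_B\exp\Big\{\lambda\sum_{i\in S}\big(\pm e_i-\eps_0(\ell_i+\beta)\big)\Big\}\le1 .
\]
By Jensen's inequality for $\Ea$, we get $\EE_B\exp\{\lambda\delta(\pm\cE-\eps_0(\cL+\beta P))\}\le1$. Markov's inequality shows that on $\Omega$, outside an event of probability at most $2e^{-t}$,
\begin{equation}\label{eq:E}
|\cE|\le\eps_0(\cL+\beta P)+\frac t{\lambda\delta}.
\end{equation}

\medskip\noindent\emph{Step 2: the hold-out loss $\cL$.}
We return to the original probability. For $i\in S$ we have $\psi_i(Y_i)=f_i(Y^{S\setminus\{i\}})$, where $f_i$ denotes the $i$-th entry of $f$. The set $S$ is independent of $(\nu,W')$. Moreover, the law of $S\setminus\{i\}$ given $i\in S$ is the law of $S$ given $i\notin S$. Hence
\[
\cL=\frac1{1-\delta}\,\Ea\sum_{i\notin S}\big(f_i(Y^S)-\mu_{0,i}\big)^2 .
\]
Let $Y^\circ$ be defined like $Y^S$, with $\mu_0$ in place of $\nu$, and let $\cL^\circ$ be the same expression with $Y^\circ$ in place of $Y^S$. Given $S$, the vector $Y^\circ$ has exactly the law of $Y$. Thus $\EE\cL^\circ=R$. Since $f$ is $\kappa$-Lipschitz and $\delta\le1/2$, the function $W\mapsto\sqrt{\cL^\circ}$ is $2\kappa$-Lipschitz, and
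\[
|\sqrt\cL-\sqrt{\cL^\circ}|\le2\kappa\Big(\Ea\sum_{i\in S}(\nu_i-\mu_{0,i})^2\Big)^{1/2}=2\kappa\sqrt\delta\,\Pi(W).
\]
Apply Lemma~\ref{lem:conc} to the three functions $\sqrt{\cL^\circ}$, $\Pi$ and $\norm{f(\mu_0+\cdot)-\mu_0}$, each divided by its Lipschitz bound. Use Lemma~\ref{lem:pilot}, together with $\delta=\eps_1\gamma^2$ and $\gamma\log P\le1$. On $\Omega$, outside an event of probability at most $12e^{-t}$, both $(\sqrt\cL-\sqrt R)^2$ and $(\norm{f(Y)-\mu_0}-\sqrt R)^2$ are at most
\[
C\eps_1(R+\beta P)+C_{\eps_1}t\log^4P ,
\]
where $C$ does not depend on $\eps_1$. For real $x,z$ we have $|x^2-z^2|\le\eps_0z^2+2(x-z)^2/\eps_0$. Fixing $\eps_1$ small enough, we obtain
\begin{equation}\label{eq:L}
\max\big\{|\cL-R|,\ \big|\norm{f(Y)-\mu_0}^2-R\big|\big\}\le2\eps_0(R+\beta P)+Ct\log^4P .
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.}
We have $1/(\lambda\delta)\le CB^2\gamma^{-2}\le C\log^6P$. By \eqref{eq:dec}, \eqref{eq:E} and \eqref{eq:L}, the left side in the theorem is at most $10\eps_0(R+\beta P)+Ct\log^6P$. This holds on $\Omega$, outside an event of probability at most $14e^{-t}$. Replace $t$ by $t+\log(14M)$ and take a union bound over the candidates.
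\end{proof}

\section{Concentration of Lipschitz Functions of the Noise}\label{app:conc}

We use two classical inequalities \cite[Chapters~5 and~7]{BLM}. First, a 1-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $u$ with probability at most $2e^{-u^2/2}$. Second, if $X$ has $P$ independent entries and $d_H$ is the Hamming distance, then $\PP(X\in A)\,\PP(d_H(X,A)\ge u)\le e^{-u^2/(2P)}$.

\begin{lem}\label{lem:conc}
If $B_0$ and $P$ are large enough, there is an event $\Omega\subset\{\norm W_\infty\le B\}$, determined by $W$ and of probability at least $1-P^{-10}$, with the following property. For every $\eps_1\in(0,1)$, every $1$-Lipschitz $\Xi:\RR^P\to[0,\infty)$ and every $t\ge1$,
\[
\PP\Big(\Omega\cap\Big\{\big(\Xi(W)-\norm{\Xi(W)}_{L^2}\big)^2>\eps_1\beta P+C_{\eps_1}t\log^4P\Big\}\Big)\le4e^{-t},
\]
where $C_{\eps_1}$ depends only on $G$ and $\eps_1$.
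\end{lem}

\begin{proof}
In each case we construct $\bar W$ such that $\bar W=W$ on $\Omega$ and $\EE\norm{W-\bar W}^2\le1$. The $L^2$ norms of $\Xi(W)$ and $\Xi(\bar W)$ then differ by at most $1$, so it suffices to treat $\Xi(\bar W)$.

Assume \ref{A2}. Write $W_i=T(X_i)$, where $X$ is standard Gaussian and $T$ is $G^{-1}$ composed with the Gaussian distribution function. The Gaussian hazard rate at $|x|$ is at most $1+|x|$. So \ref{A2} shows that $T$ is locally Lipschitz with $0\le T'(x)\le(1+|x|)/c$, and in particular $|T(x)|\le C(1+x^2)$. Put $u=\sqrt{24\log P}$, $\Omega=\{\norm X_\infty\le u\}$ and $\bar W_i=T(\clip_uX_i)$. These have the required properties for large $B_0$. Since $\Xi(\bar W)$ is a $Cu$-Lipschitz function of $X$, it lies within $Cu\sqrt t$ of its mean with probability at least $1-2e^{-t}$. Its mean is within $Cu$ of its $L^2$ norm, and the claim follows.

If \ref{A2} fails, take $\Omega=\{\norm W_\infty\le B\}$ and $\bar W=\clip_BW$. Changing $u$ entries of $\bar W$ changes $\Xi$ by at most $2B\sqrt u$. Apply the Hamming inequality to the two sets on which $\Xi$ is at most, and at least, a median $\mathsf m$ of $\Xi(\bar W)$. For every $t>0$,
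\[
\PP\big((\Xi(\bar W)-\mathsf m)^2>4B^2\sqrt{2Pt}\big)\le4e^{-t}.
\]
Integrating this bound gives $(\norm{\Xi(\bar W)}_{L^2}-\mathsf m)^2\le CB^2\sqrt P$. We conclude with $CB^2\sqrt{Pt}\le\eps_1P+C_{\eps_1}B^4t$.
\end{proof}

\section{Proofs of Section~\ref{sec:min}}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Put $\eps'=\eps/20$ and $\Delta=\eps'\beta P+C\log^6P\,(t+\log M)$. On the event of Theorem~\ref{thm:main}, the inequality $\widehat R(f_{\hat\jmath})\le\widehat R(f_j)$ gives
\[
(1-\eps')R(f_{\hat\jmath})\le(1+\eps')R(f_j)+2\Delta\qquad\text{for all }j .
\]
On the same event, $\norm{f_{\hat\jmath}(Y)-\mu_0}^2\le(1+\eps')R(f_{\hat\jmath})+\Delta$ and $(1-\eps')R(f_j)\le\norm{f_j(Y)-\mu_0}^2+\Delta$. Combining the three inequalities gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:multi}]
Suppose that $|\log\theta_k-\log\theta_k'|\le\Gamma^{-2}$ for all $k$, and let $x,x'$ be minimizers for $\theta,\theta'$ at the same $y$. Comparing with the value at $0$ shows that $\sum_k\theta_kJ_k(x)$ and $\sum_k\theta_k'J_k(x')$ are at most $\norm y^2/2$. Adding the two optimality inequalities and using strong convexity of $\rho$,
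\[
\frac1\kappa\norm{\Phi x-\Phi x'}^2\le\sum_k(\theta_k-\theta_k')\big(J_k(x')-J_k(x)\big)\le\big(e^{\Gamma^{-2}}-1\big)\norm y^2 .
\]
Since $\EE\norm Y^2\le(1+\sigma^2)\Gamma^2$, it follows that $|\sqrt{R(f_\theta)}-\sqrt{R(f_{\theta'})}|\le C$. The smallest risk on the grid is therefore at most $(1+\eps/3)\inf_\Theta R(f_\theta)+C$. The grid has $M\le(2\Gamma^3+2)^K$ points, and we apply Corollary~\ref{cor:finite} with $\eps/3$.
\end{proof}

Both lower bounds use Le Cam's two-prior argument. Suppose that two priors on $\mu_0$ induce laws of $Y$ at total variation distance at most $1/10$. Suppose also that $f_1$ is better than $f_2$ by a given margin with probability tending to one under the first prior, and conversely under the second. Under one of the priors, a given rule then selects the wrong estimator, with this margin, with probability at least $0.45-o(1)$. Hence it does so with probability at least $1/3$ at some fixed $\mu_0$.

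\begin{proof}[Proof of Proposition~\ref{prop:lip}]
Write $\EE[\xi e^{\mathrm i\omega\xi}]=|\varphi'(\omega)|e^{-\mathrm i\vartheta}$ and put $a=(\Lambda-1)/\omega$. Let $f_1$ and $f_2$ act entrywise by $y\mapsto y-a\cos(\omega y+\vartheta)$ and $y\mapsto y+a\cos(\omega y+\vartheta)$. They are $\Lambda$-Lipschitz, their risks are at most $(\sigma+a)^2P$, and
\[
R(f_2)-R(f_1)=4a|\varphi'(\omega)|\sum_{i=1}^P\cos(\omega\mu_{0,i}).
\]
Draw the $\mu_{0,i}$ independently from the density $\pi_\pm(m)=(1\pm\cos\omega m)/(2T)$ on $[-T,T]$, where $T$ is a multiple of $2\pi/\omega$. The mean of $\cos(\omega\mu_{0,i})$ is $\pm1/2$. By Chebyshev's inequality, $\pm(R(f_2)-R(f_1))\ge a|\varphi'(\omega)|P$ with probability at least $1-16/P$.

Since $\varphi(\omega)=0$, the difference of the two densities of $Y_i$ can be written as
\[
\frac1T\,\EE\big[\cos(\omega(y-\xi))\big(\one_{|y-\xi|\le T}-\one_{|y|\le T}\big)\big].
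\]
Its $L^1$ norm is at most $2\EE|\xi|/T$. For $T\ge10P\,\EE|\xi|$, the two laws of $Y$ are thus within $1/10$ in total variation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Let $\xi=X+U-1/3$, where $X$ is Bernoulli with mean $1/3$ and $U$ is independent and uniform on $[-1/2,1/2]$. The map $\psi(y)=(y-7/6)_+$ is a proximal operator. Its risks at the integers are $r(0)=0$, $r(1)=7/9$, and $r(m)=5/3$ for $m\ge2$. Its gain over the zero estimator, $\Delta(m)=m^2-r(m)$, is nonnegative and satisfies
\[
\sum_{m\ge1}(-2)^{-m}\Delta(m)=-\frac2{27}+\frac7{18}-\frac5{18}=\frac1{27}.
\]

Put $a=a_0/\sqrt P$. Define $\pi_\pm(m)=a\,(2^{-m}\pm(-2)^{-m})$ for $m\ge1$, with the remaining mass at $0$. Draw $\mu_{0,1},\dots,\mu_{0,P-1}$ independently from $\pi_\pm$, and set $\mu_{0,P}=0$. The two laws of $\mu_{0,1}+X$ agree at every $m\ge2$, because
\[
\tfrac23(-2)^{-m}+\tfrac13(-2)^{-(m-1)}=0 .
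\]
At $0$ and $1$, their masses are at least $1/4$ and differ by $O(a)$. Their $\chi^2$ divergence is therefore $O(a^2)$. For a small constant $a_0$, the two laws of $Y$ are within $1/10$ in total variation.

Let $f_2=0$ and $f_1(y)=(\psi(y_1),\dots,\psi(y_{P-1}),z)$, where $z^2=(P-1)\,a\sum_{m\ge1}2^{-m}\Delta(m)$. Both are proximal operators, and
\[
R(f_2)-R(f_1)=\sum_{i<P}\Delta(\mu_{0,i})-z^2 .
\]
This difference has mean $\pm(P-1)a/27$ and variance $O(\sqrt P)$. Also, $R(f_2)=\norm{\mu_0}^2$ has mean and variance $O(\sqrt P)$. With probability tending to one, the difference has the sign of its mean and magnitude at least $c'\sqrt P$, while $\min_jR(f_j)\le C\sqrt P$. The two-prior argument gives the result with $c=c'/(C+1)$.
\end{proof}

\end{document}
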